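\documentclass[aps,prx,amsmath,amssymb,reprint,10pt]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}[1]{Eq.~\eqref{eq:#1}}
\newcommand{\Sect}[1]{Sect.~\ref{sec:#1}}
\newcommand{\App}[1]{Appendix~\ref{app:#1}}

\begin{document}

\title{Kinetic theory of the anomalous non-thermal fixed point\\ in a two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomalously slow coarsening of a two-dimensional superfluid is studied within a kinetic theory for a dilute gas of radiating quantum vortices.
Its exponent, $\beta\simeq1/5$, has so far been measured and estimated, but not derived from the vortex dynamics.
Small vortex dipoles are shown to diffuse in energy as they scatter off moving vortices, and to shrink as they emit sound in the same collisions.
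The two effects balance at a dipole size $\sim\xi^{2/3}\ell^{1/3}$, between the healing length $\xi$ and the defect spacing $\ell$.
For locally uncorrelated vortices without friction, the flux through this bottleneck gives the loss law $\dot n\propto-n^{10/3}[\ln(\ell/\xi)]^{1/3}$, and thus $\beta=3/14$ and $z=14/3$.
The amplitude is independent of the core structure and is reduced to two convergent integrals over three-vortex orbits.
The known two-body and four-body laws are limits of the same solution.
The role of vortex clustering in maintaining the fixed point is discussed.
\end{abstract}

\maketitle

%==================================================
\section{Introduction}
A system quenched far from equilibrium can lose the memory of its initial state long before it thermalizes.
Its correlations then evolve by a rescaling of lengths, $\ell\sim t^{\beta}=t^{1/z}$, with an exponent shared by many microscopic models.
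Such behavior is the subject of phase-ordering kinetics \cite{Bray} and of the theory of non-thermal fixed points \cite{Berges,Orioli}.
If the order parameter carries topological defects, the exponent is set by the slowest step on the way to their annihilation.

In a two-dimensional (2D) superfluid with friction, vortices and anti-vortices drift towards each other, and $\beta=1/2$ up to logarithms.
Karl and Gasenzer \cite{KG} discovered a much slower regime in simulations of the Gross--Pitaevskii (GP) equation.
For clustered vortices and weak background noise they measured $\beta=0.193\pm0.05$, which they attributed to a strongly anomalous non-thermal fixed point with $z\simeq5$.
They supported this value by an estimate of three-vortex collisions, giving $\dot n\propto-n^{7/2}$ for the vortex density $n$.
Compatible scaling has since been seen in experiment \cite{Johnstone}, in simulations of dipolar gases \cite{RCG}, and in simulations with more than $10^{6}$ vortices \cite{RG}.

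The origin of the exponent has remained an open question \cite{RG}.
Subdiffusive scaling has been derived for the sine-Gordon model \cite{Heinen}, but its connection to the vortex gas is an ansatz.
Studies of vortex decay mostly use rate equations in which a $k$-body process contributes a term $n^{k}$.
Both $k=4$ \cite{NO,Cidrim,Groszek16,Baggaley} and $k=3$ \cite{Groszek20,KanaiGuo} have been advocated, as has a transition between them \cite{KanaiZhang}.
Fokker--Planck equations for the size of vortex pairs are well established when a thermal bath supplies drift and noise \cite{AHNS,Chu}.

Here we derive such an equation for the case without a bath, where drift and noise have to come from the vortices themselves.
We combine the solution of the three-vortex problem \cite{Groebli,Aref,Lydon,Anurag} with the theory of vortex sound \cite{Moehring,Pismen}.
That dipoles shrink by emitting sound in collisions is known from Refs.~\cite{Barenghi,Smirnov,Kwon}.
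Two further ideas are taken from other fields.
One is Fermi's stochastic acceleration by moving scatterers \cite{Fermi}.
The other is the treatment of recombination in a plasma as collisional diffusion in energy \cite{Pitaevskii}, which competes with radiation \cite{Bates}.

\emph{Main result}.
In a dilute, frictionless gas of locally uncorrelated vortices, annihilation is limited by the passage of dipoles through a size $d_{*}\sim\xi^{2/3}\ell^{1/3}$.
Here $\ell=n^{-1/2}$ and $\xi=\hbar/mc$, with $c$ the speed of sound.
To leading order in $\Lambda=\ln(\ell/\xi)$,
\begin{equation}
\label{eq:main}
\dot n=-K\,\frac{\hbar}{m}\,(\sigma\Sigma^{2}\Lambda)^{1/3}\,\xi^{8/3}\,n^{10/3},
\qquad K\simeq7.2\,.
\end{equation}
The pure numbers $\sigma$ and $\Sigma$ are the transport and energy-loss cross sections of dipole--vortex scattering, given below as explicit integrals.
It follows that
\begin{equation}
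\label{eq:exponents}
\ell(t)\propto t^{3/14}(\ln t)^{1/14},\qquad
\beta=\frac{3}{14},\qquad z=\frac{14}{3}\,.
\end{equation}
The power $10/3$ replaces the estimate $7/2$ of Ref.~\cite{KG}.
It does not count the participants of any collision.
It is fractional because the bottleneck $d_{*}$ grows as the gas dilutes.

Equation \eqref{eq:main} is a result of kinetic theory, with the status of a rate computed from the Landau collision integral.
It rests on the assumptions listed in \Sect{model} and is not a theorem about the GP equation.
We report no new simulations.

The model is set up in \Sect{model}.
In \Sect{kinetics} we derive and solve the kinetic equation.
\Sect{relation} relates the solution to other coarsening laws, to clustering, and to published data, and \Sect{conclusions} concludes.
The appendices contain the calculations in detail.

%==================================================
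\section{Radiating point-vortex model}
\label{sec:model}
We consider a homogeneous condensate of particle density $\rho$, containing vortices of charge $q_{j}=\pm1$ with density $n/2$ each.
We set $\hbar/m=1$, so that $c=1/\xi$, and measure energies in units of $2\pi\rho\hbar^{2}/m$.
Our small parameter is the Mach number of the vortex motion,
\begin{equation}
M=\xi/\ell=e^{-\Lambda}\ll1\,.
\end{equation}
At distances large compared with $\xi$, the complex positions $Z_{j}$ obey \cite{Onsager,Pismen}
\begin{equation}
\label{eq:pv}
\frac{\dd\bar Z_{j}}{\dd t}=-\ii\sum_{k\neq j}\frac{q_{k}}{Z_{jk}},
\qquad
H=-\sum_{j<k}q_{j}q_{k}\ln|Z_{jk}|,
\end{equation}
where $Z_{jk}=Z_{j}-Z_{k}$.
A dipole of size $d$ has energy $\eps=\ln d$, momentum $|\vec p|=d$ and speed $v=1/d$.
For $d\ll\ell$ it is a fast quasiparticle among slow vortices.

To leading order in the Mach number, a compact group of vortices radiates through its quadrupole moment $Q=\sum_{j}q_{j}Z_{j}^{2}$.
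The energy emitted is (\App{sound})
\begin{equation}
\label{eq:rad}
E_{\text{rad}}=\frac{\pi\xi^{4}}{64}\int\frac{\dd\omega}{2\pi}\,|\omega|\,
\Big|\int\dd t\,e^{\ii\omega t}\,\ddot Q(t)\Big|^{2}.
\end{equation}
A dipole which reaches a size $a\sim\xi$ turns into a rarefaction pulse \cite{JR} and counts as annihilated.

Besides diluteness, we make three assumptions.

(A1) Sound acts back on the vortices only through a friction coefficient $\gamma$, which multiplies $\dot Z_{j}$ by $1-\ii\gamma q_{j}$.
For a dipole this gives $\dot\eps=-2\gamma/d^{2}$.
The anomalous fixed point is the case $\gamma=0$, in which emitted waves and pulses are lost.

(A2) Successive encounters of a small dipole are statistically independent.
This is the usual hypothesis of molecular chaos.
It is natural here because the mean free path $\sim\ell^{2}/d$ far exceeds $\ell$.

(A3) On scales from $\ell$ up to this mean free path, vortex positions are uncorrelated.
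This is the local state of a vortex gas at infinite or negative temperature, see \Sect{clustering}.
Correlations at distances $r\ll\ell$ are not prescribed.

We denote the pair correlation function of opposite charges by $g(r)$ and that of like charges by $h(r)$.
By (A3), both tend to $1$ at $r\sim\ell$.
The density of dipoles per unit $\eps$ is $(\pi/2)n^{2}d^{2}g(d)$.

%==================================================
\section{Universal decay of the vortex gas}
\label{sec:kinetics}

\subsection{Dipole--vortex scattering}
\label{sec:three}
Let a dipole of size $d$ meet a single vortex at impact parameter $(s-1/2)d$.
We take $q_{1}=q_{2}=-q_{3}=1$, the other target charge being the mirror image.
Lengths are measured in units of $d$, times in units of $d^{2}$, and the origin is the center of vorticity.
As shown in \App{three}, one has $Q=-2\varrho e^{\ii\Phi}$ with $\varrho=|Z_{12}|$ and
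\begin{align}
\label{eq:rhodot}
\dot\varrho^{2}&=\varrho^{-6}(\varrho^{2}-s^{2})\big[(\varrho^{2}+2s)^{2}-4\varrho^{2}\big],\\
\label{eq:phidot}
\dot\Phi&=(2+s)\varrho^{-2}-2s^{2}\varrho^{-4}.
\end{align}
For $-4<s<1/2$ the dipole exchanges a vortex with the target, and the turning point is $\varrho_{0}=1+\sqrt{1-2s}$.
Otherwise $\varrho_{0}=|s|$.
The deflection angle is
\begin{equation}
\label{eq:chi}
\chi(s)=\chi_{0}+\int_{\varrho_{0}^{2}}^{\infty}
\frac{2(R-2s^{2})\,\dd R}{R\sqrt{(R-s^{2})[(R+2s)^{2}-4R]}}\,,
\end{equation}
with $\chi_{0}=\pi$ for exchange and $\chi_{0}=0$ otherwise.
At large $|s|$ it falls off as $\pi/(s|s|)$.
Hence the transport cross section, in units of $d$,
\begin{equation}
\label{eq:sigma}
\sigma=\int_{-\infty}^{\infty}\dd s\,[1-\cos\chi(s)]\,,
\end{equation}
is finite and positive.

The outgoing dipole has the same size as the incoming one, and no two vortices ever come closer than $d/2$.
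These properties are contained in the known solution \cite{Groebli,Aref,Lydon}, and \App{three} gives a short proof.
They imply that Eqs.~\eqref{eq:pv} and \eqref{eq:rad} hold throughout every encounter with $d\gg\xi$.
They also imply that a single such encounter cannot bring a dipole to the core scale.
What has to be calculated is the rate at which small dipoles are supplied.

\subsection{Radiative drift}
Encounters in the interval $\dd s$ occur at the rate $nvd\,\dd s=n\,\dd s$, whatever the size of the dipole.
By \Eq{rad}, each of them radiates an energy $(\xi/d)^{4}\mathcal{E}(s)$.
Here $\mathcal{E}(s)$ is the right-hand side of \Eq{rad}, evaluated with $\xi=1$ on the orbit \eqref{eq:rhodot}, \eqref{eq:phidot}.
The target has no internal energy to give, so the loss is borne by the dipole.
On average,
\begin{equation}
\label{eq:drift}
\dot\eps=-\Sigma\,n\,(\xi/d)^{4},\qquad
\Sigma=\int_{-\infty}^{\infty}\dd s\,\mathcal{E}(s)\,.
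\end{equation}
We prove in \App{sound} that $0<\Sigma<\infty$.
The variance of the loss is smaller by another factor $(\xi/d)^{4}$ and can be neglected.

\subsection{Diffusion in energy}
\label{sec:diffusion}
In the gas, the target moves with the velocity $\vec V$ induced by all the other vortices.
This flow is uniform on the scale $d$, so that \Sect{three} applies in the co-moving frame.
In the laboratory frame the dipole energy is $\ln d+\vec p\cdot\vec V$, and the encounter changes it by
\begin{equation}
\label{eq:kick}
\Delta\eps=\vec V\cdot\Delta\vec p\,,\qquad
|\Delta\vec p|^{2}=2d^{2}(1-\cos\chi)\,.
\end{equation}
Distant vortices act in the same way.
Between close encounters the dipole has the Hamiltonian $\ln|\vec p|+\sum_{j}\vec p\cdot\vec u_{j}$, where $\vec u_{j}$ is the flow around vortex $j$.
Its time derivative is $\sum_{j}\vec V_{j}\cdot\vec F_{j}$, with $\vec F_{j}=-\nabla(\vec p\cdot\vec u_{j})$, which is the differential form of \Eq{kick}.

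Averaging over the direction of $\vec V$ and using (A2), we obtain the diffusion constant
\begin{equation}
\label{eq:D0}
D=\frac{n}{2}\int\dd s\,\langle\Delta\eps^{2}\rangle
=\frac12\,\sigma n\,d^{2}\langle V^{2}\rangle\,.
\end{equation}
A neighbor at distance $r$ from the target contributes $1/r^{2}$ to $\langle V^{2}\rangle$, and there are $\pi n(g+h)\,r\,\dd r$ such neighbors.
The resulting logarithmic integral starts at $r\sim d$.
It ends at the mean free path $\lambda=1/(\sigma nd)$.
Flow on larger scales is common to successive targets, and its contributions to \Eq{kick} cancel.
\App{diffusion} derives this cutoff and confirms \Eq{D0} by a second method.
Therefore
\begin{equation}
\label{eq:D}
D=\frac{\pi}{2}\,\sigma n^{2}d^{2}\,W,\qquad
W=\int_{d}^{\lambda}\frac{\dd r}{r}\,[g(r)+h(r)]\,.
\end{equation}

The factor $W\sim\Lambda$ plays the role of the Coulomb logarithm.
The $k$th moment of the kicks per unit time is of order $n^{2}d^{k}\int_{d}r^{1-k}\dd r$, which for $k>2$ is $\sim n^{2}d^{2}$ without a logarithm.
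Collisions with other dipoles of size $\sim d$, which change $\eps$ by an amount of order one, also have the rate $n^{2}d^{2}$.
A Fokker--Planck description is thus accurate to relative order $1/\Lambda$, as it is in a plasma \cite{LP}.

\subsection{Other radiating configurations}
\label{sec:other}
We next count the powers of $M$ carried by all other sources of sound, omitting logarithms.
Compact groups of $k$ vortices with diameter $r$ have a density of at most $\sim n(r/\ell)^{2k-2}$ per unit $\ln r$.
Each radiates a power of at most $\sim\xi^{4}/r^{6}$.
An annihilation releases an energy of order one or more, so this power limits the loss rate a channel can cause.
For $k\geq4$ the limit is $n^{2}M^{4}$.

For $k=2,3$ it remains to consider like-sign pairs and bound triples.
They rotate with a frequency $r^{-2}\gg n$ and follow their slow surroundings adiabatically.
They are formed or broken up only in collisions involving dipoles of size $\lesssim r$, which hit them at the rate $n^{2}r^{2}$.
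Radiation changes their size at the rate $\xi^{4}/r^{6}$.
It depletes them below
\begin{equation}
\label{eq:rstar}
r_{*}\sim(\xi\ell)^{1/2},
\end{equation}
so that $h\sim(r/r_{*})^{8}$ for $r\ll r_{*}$.
Bound triples thus radiate a power $n^{3}\xi^{4}/r_{*}^{2}\sim n^{2}M^{3}$ per unit area.
Like-sign pairs radiate
\begin{equation}
\label{eq:cool}
P\sim n^{2}\xi^{4}/r_{*}^{4}\sim n^{2}M^{2},
\end{equation}
but in doing so they merely expand.
Their indirect effect on the dipoles is included below.
All competing loss rates are therefore $O(n^{2}M^{3})$.
This is small compared with the rate $\sim n^{2}M^{8/3}$ which we now derive.

\subsection{Kinetic equation}
Let $J$ be the number of dipoles, per unit area and time, which pass the size $d$ on their way down.
Combining Eqs.~\eqref{eq:drift} and \eqref{eq:D} with friction gives
\begin{align}
\label{eq:FP}
J=\frac{\pi}{2}n^{2}d^{2}\Big\{&\frac{\pi}{2}\sigma n^{2}d^{2}
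\big[W\partial_{\eps}g+(g-h)g\big]\nonumber\\
&+\Big(\frac{\Sigma n\xi^{4}}{d^{4}}+\frac{2\gamma}{d^{2}}\Big)g\Big\},
\end{align}
together with $\partial_{t}(\pi n^{2}d^{2}g/2)=\partial_{\eps}J$.
The derivative in \Eq{FP} acts on $g$ alone because, by Liouville's theorem, uncorrelated positions are stationary under \Eq{pv}.
The term $(g-h)g$ is the recoil of the targets, derived in \App{diffusion}.

We look for the quasi-stationary solution, with $J$ independent of $d$ and $\dot n=-2J$.
Diffusion weakens towards small sizes as $d^{2}$, while the radiative drift grows as $d^{-4}$.
They balance at
\begin{equation}
\label{eq:dstar}
d_{*}=\Big(\frac{\Sigma\,\xi^{4}}{3\pi\sigma Wn}\Big)^{1/6}
\sim\xi^{2/3}\ell^{1/3}\Lambda^{-1/6}.
\end{equation}
For $M\to0$ the scales separate as $\xi\ll d_{*}\ll r_{*}\ll\ell\ll\lambda$.
At $d_{*}$, both the point-vortex description and the picture of isolated encounters become exact in this limit.

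For $d$ of order $d_{*}$, the recoil term and the variation of $W$ are of relative order $1/\Lambda$.
In terms of
\begin{equation}
y=\Big(\frac{d_{*}}{d}\Big)^{4},\quad
J_{0}=\pi^{2}\sigma Wn^{4}d_{*}^{4},\quad
G=\frac{\pi\gamma n^{2}}{J_{0}}\,,
\end{equation}
\Eq{FP} then reads
\begin{equation}
J/J_{0}=-\partial_{y}g+\big(\tfrac32y^{1/2}+G\big)\,g\,.
\end{equation}
The solution which vanishes at the core scale, $y_{a}=(d_{*}/a)^{4}$, is
\begin{equation}
\label{eq:gsol}
g(y)=\frac{J}{J_{0}}\,e^{y^{3/2}+Gy}\int_{y}^{y_{a}}\dd u\,e^{-u^{3/2}-Gu}.
\end{equation}
For $d\gg d_{*}$ it approaches a plateau $g_{0}$.
Setting $y=0$ fixes the flux,
\begin{equation}
\label{eq:rate}
\dot n=-\frac{2\pi^{2}g_{0}\,\sigma W\,n^{4}d_{*}^{4}}
{\int_{0}^{y_{a}}\dd y\,\exp(-y^{3/2}-Gy)}\,.
\end{equation}
Above $d_{*}$, $g$ varies only on the logarithmic scale $\Lambda$.
Matching it to $g=1$ at $d\sim\ell$ (\App{outer}) yields, for $\gamma=0$, the pure numbers
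\begin{equation}
\label{eq:numbers}
g_{0}\simeq1.08\,,\qquad w\equiv W(d_{*})/\Lambda\simeq2.51\,.
\end{equation}
They enter the amplitude but not the exponents.

\subsection{Anomalous non-thermal fixed point}
At $\gamma=0$ and for $M\to0$ we have $y_{a}\to\infty$, and the integral in \Eq{rate} equals $\Gamma(5/3)$.
The length $a$ drops out, and with it all details of the final annihilation.
Inserting \Eq{dstar}, we arrive at \Eq{main}, with
\begin{equation}
K=\frac{2\pi^{4/3}g_{0}\,w^{1/3}}{3^{2/3}\,\Gamma(5/3)}\simeq7.2\,.
\end{equation}
Relative corrections are of order $\ln\Lambda/\Lambda$.
To the same accuracy, integration over time gives
\begin{equation}
\label{eq:growth}
(\ell/\xi)^{14/3}=\tfrac73K\,(\sigma\Sigma^{2}\Lambda)^{1/3}\,t/\xi^{2},
\end{equation}
where $\Lambda\simeq\frac{3}{14}\ln(t/\xi^{2})$.
This is the growth law \eqref{eq:exponents}.

The quasi-stationary treatment is self-consistent.
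The slowest relaxation rate of $g$ is $D(d_{*})\sim nM^{4/3}$, which far exceeds $|\dot n|/n\sim nM^{8/3}$.
The same rate shows that a dipole needs $\sim M^{-4/3}$ encounters to cross the bottleneck.
Three-vortex collisions do control the loss, as conjectured in Ref.~\cite{KG}, but they act cumulatively.

The mechanism leaves a universal hole in the vortex--anti-vortex correlation.
From \Eq{gsol},
\begin{equation}
\label{eq:hole}
g(d)=g_{0}\,e^{X}\,\frac{\Gamma(2/3,X)}{\Gamma(2/3)},\qquad X=(d_{*}/d)^{6},
\end{equation}
so that $g\propto d^{2}$ for $\xi\ll d\ll d_{*}$.
Up to logarithms, the hole widens as $d_{*}\propto t^{1/14}$.

%==================================================
\section{Relation to other coarsening regimes}
\label{sec:relation}

\subsection{Two-body and four-body loss}
Equation \eqref{eq:rate} has two further limits, in which $g_{0}$ takes other values of order one.
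For $G\gg1$ the integral equals $1/G$, and
\begin{equation}
\dot n=-2\pi g_{0}\,\gamma n^{2}.
\end{equation}
This is the Gaussian fixed point, $\beta=1/2$.
Since $G\sim\gamma M^{-8/3}$ grows with time, friction is a relevant perturbation.
Up to logarithms, it ends the anomalous regime at
\begin{equation}
\label{eq:tc}
\ell_{\text c}\sim\xi\,\gamma^{-3/8},\qquad t_{\text c}\sim\xi^{2}\gamma^{-7/4}.
\end{equation}
In a closed system, the accumulated sound eventually generates such a friction \cite{KG,RG}.
We have not calculated it.

For $G=0$ and $y_{a}\ll1$ the integral equals $y_{a}$, and
\begin{equation}
\dot n=-2\pi^{2}g_{0}\,\sigma W a^{4}n^{4}.
\end{equation}
Apart from the logarithm, this is the four-body law of Refs.~\cite{NO,Cidrim,Groszek16,Baggaley}, with $\beta=1/6$.
It describes point vortices which do not radiate and are removed at an effective distance $a$.
In a compressible gas it can only be transient, because $d_{*}$ outgrows the core.

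\subsection{Clustering and the energy balance}
\label{sec:clustering}
We now ask when (A3) can be expected to hold, and what happens otherwise.
This subsection uses order-of-magnitude estimates only, and logarithms are omitted.

Assign to the vortex gas a weight $e^{-bH}$.
In the Debye--H\"uckel approximation its charge structure factor is $k^{2}/(k^{2}+2\pi nb)$.
For $N$ vortices in a periodic box of side $L$, this restricts negative temperatures to $b>-2\pi/N$ \cite{ET}.
Any further energy goes into a clustered flow on the scale of the box, while positions remain locally uncorrelated.
The clustered flow is thus a reservoir which holds the small scales at $b=0$.

Such a reservoir is needed.
Annihilation heats the vortex gas \cite{Simula} at a rate $\sim J\sim n^{2}M^{8/3}$, but like-sign pairs cool it at the larger rate \eqref{eq:cool}.
Let the clustered flow have velocity $U$ and shear $S=U/L$.
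Its energy suffices if $U^{2}\gg\int P\,\dd t\sim nM^{-2/3}$.
It turns over faster than the gas cools if $S\gg nM^{2}$.
It does not add to \Eq{D0} if $S\lambda\ll1/\ell$, that is, $S\ll nM^{2/3}$.
For large $L$, all three conditions hold in the window
\begin{equation}
(S\xi^{2})^{-1/4}\ll\ell/\xi\ll(S\xi^{2})^{-3/8},
\end{equation}
which becomes arbitrarily wide as $S\xi^{2}\to0$.
This offers a reason for the observation \cite{KG} that anomalous scaling and clustering go together.

Without a reservoir the gas cools to $b>0$.
Then $g\sim(\ell/r)^{b}$ and, for $b<1$, $h\sim(r/\ell)^{b}$ \cite{HV}.
The integral $W$ is dominated by its lower limit, and $D\sim n(d/\ell)^{2-b}$.
Balancing this against \Eq{drift} gives $d_{*}/\ell\sim M^{4/(6-b)}$ and $J\sim n^{2}(d_{*}/\ell)^{4-2b}$, so that
\begin{equation}
z(b)=2+\frac{8(2-b)}{6-b}\,.
\end{equation}
The exponent decreases from $14/3$ at $b=0$ to $2$ at the pair-collapse point $b=2$.
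In the same way, $r_{*}/\ell\sim M^{4/(8-b)}$ and $P\sim n^{2}(r_{*}/\ell)^{4}$.
Heating and cooling have equal powers of $M$ when $(2-b)(8-b)=2(6-b)$, or
\begin{equation}
\label{eq:second}
b=4-2\sqrt3\,,\qquad z=18-8\sqrt3\simeq4.14\,.
\end{equation}
Cooling prevails at smaller $b$ and heating at larger $b$, so the balance is stable.
We therefore expect a second frictionless regime for unclustered gases.
Its loss law, $\dot n\propto-n^{3.07}$, would be hard to tell from three-body decay.

Finally, the exponent depends only weakly on the flow at scales above $\ell$.
Suppose that velocity increments grow as $(r/\ell)^{\kappa}/\ell$ for $\ell<r<\lambda$, with $0<\kappa<1$.
Then $\langle V^{2}\rangle\sim n(\ell/d)^{2\kappa}$ in \Eq{D0}, and the same balance gives $z=2+4(2-\kappa)/(3-\kappa)$.
The Kolmogorov scaling seen in Ref.~\cite{RG} corresponds to $\kappa=1/3$ and would shift $\beta$ from $3/14$ to $2/9$.

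\subsection{Comparison with published simulations}
The value $\beta=3/14\simeq0.214$ lies within the errors of $0.193\pm0.05$ and $0.22\pm0.05$, found in Ref.~\cite{KG} without and with a weak bath, and of $0.22\pm0.03$ from Ref.~\cite{RG}.
If the momentum spectrum rescales with $\ell$, as observed there, particle conservation fixes its amplitude exponent to $\alpha=2\beta=3/7\simeq0.429$.
The measured values are $0.402\pm0.05$, $0.41\pm0.05$ and $0.40\pm0.03$, respectively.
Reference \cite{RG} also reports a decay exponent $0.44\pm0.01$ for a circulation moment which follows the vortex number.

In the parametrization $\beta=1/(2-\eta)$, our result reads $\eta=-8/3$.
The relation $\zeta=3-\eta$ proposed in Ref.~\cite{KG} for the Porod exponent then gives $17/3$, to be compared with $5.7\pm0.3$.
We have not derived that relation.

This agreement is not yet a sharp test.
In the simulations $\ell$ amounts to some tens of healing lengths, so that $d_{*}$ is barely separated from the core, and the data for $\beta$ do not distinguish $3/14$ from $1/5$.
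Moreover, \Eq{tc} does not reproduce the crossover exponent $1.2\pm0.2$ of Ref.~\cite{KG}.
This mismatch is not specific to our value of $z$.
Direct competition with friction always gives $z/(z-2)$, which is $5/3$ for $z=5$.
A measurement of the hole \eqref{eq:hole}, in a dilute gas from which sound is removed, would test the mechanism directly.

%==================================================
\section{Conclusions}
\label{sec:conclusions}
We have derived the vortex loss rate of a dilute, frictionless 2D superfluid from the point-vortex equations and the law of sound emission, assuming molecular chaos and locally uncorrelated positions.
Collisions with single vortices make small dipoles both diffuse and drift in energy.
The resulting bottleneck lies far above the core size, which makes the rate universal.
It gives $\dot n\propto-n^{10/3}\Lambda^{1/3}$, and hence $\beta=3/14$ and $z=14/3$ in place of the empirical $\beta\simeq1/5$ and $z\simeq5$.
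The two-body and four-body laws follow from the same formula, \Eq{rate}.

The range in which the assumptions are maintained dynamically has only been estimated, as has the second regime \eqref{eq:second}.
The numerical values of $\sigma$ and $\Sigma$, the friction generated in a closed system, and the shape of the momentum spectrum remain to be calculated.

\appendix
%==================================================
\section{Three-vortex orbits}
\label{app:three}
With the center of vorticity at the origin, $Z_{3}=Z_{1}+Z_{2}$.
Thus $Z_{31}=Z_{2}$, $Z_{32}=Z_{1}$ and $Q=-2Z_{1}Z_{2}$.
Equation \eqref{eq:pv} becomes
\begin{equation}
\label{eq:eom3}
\frac{\dd\bar Z_{1}}{\dd t}=-\frac{\ii Z_{1}}{Z_{2}Z_{12}},\qquad
\frac{\dd\bar Z_{2}}{\dd t}=\frac{\ii Z_{2}}{Z_{1}Z_{12}}\,.
\end{equation}
Write $Z_{1}\bar Z_{2}=s+\ii A$.
The angular impulse $\sum_{j}q_{j}|Z_{j}|^{2}=-2s$ is conserved, and energy conservation reads $|Z_{1}Z_{2}|=|Z_{12}|=\varrho$.
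It follows that
\begin{equation}
\label{eq:inv}
|Z_{1}|^{2}+|Z_{2}|^{2}=\varrho^{2}+2s,\qquad A^{2}=\varrho^{2}-s^{2},
\end{equation}
and that $B=|Z_{1}|^{2}-|Z_{2}|^{2}$ obeys $B^{2}=(\varrho^{2}+2s)^{2}-4\varrho^{2}$.
If one of $|Z_{1}|$, $|Z_{2}|$ diverges, the other tends to $1$, so the dipole size is restored after the collision.
Let $Z_{1}\to\infty$ initially.
The center of the dipole is then at $Z_{1}-Z_{2}/2$ relative to the target.
Its projection on the dipole axis $Z_{2}$ is the impact parameter $s-1/2$.

Setting $Z_{12}=\varrho e^{\ii\theta}$ and $Z_{1}Z_{2}=\varrho e^{\ii\Phi}$, we find from \Eq{eom3}
\begin{align}
\varrho\dot\varrho-\ii\varrho^{2}\dot\theta
&=-\ii\Big(\frac{Z_{1}}{Z_{2}}+\frac{Z_{2}}{Z_{1}}\Big)
=\frac{AB-\ii s(\varrho^{2}+2s)}{\varrho^{2}},\\
\frac{\dot\varrho}{\varrho}-\ii\dot\Phi
&=-\frac{\ii}{\varrho^{2}}\Big(s+\ii A\,\frac{B-2\ii A}{\varrho^{2}}\Big).
\end{align}
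These give Eqs.~\eqref{eq:rhodot} and \eqref{eq:phidot}.
The turning point is the largest zero of $AB$.
For $-4<s<1/2$ it is a zero of $B$, which then changes sign, so that the partners are exchanged.

The unit vector $Z_{1}Z_{2}/Z_{12}=e^{\ii(\Phi-\theta)}$ tends to $Z_{31}$ for $Z_{1}\to\infty$ and to $-Z_{32}$ for $Z_{2}\to\infty$.
Hence $\chi=\chi_{0}+\int(\dot\Phi-\dot\theta)\,\dd t$, where $\dot\Phi-\dot\theta=2(\varrho^{2}-2s^{2})/\varrho^{4}$.
With $R=\varrho^{2}$ this is \Eq{chi}.
For large $|s|$, the substitution $R=s^{2}u$ gives
\begin{equation}
\chi\simeq\frac{2}{|s|}\int_{1}^{\infty}\frac{(u-2)\,\dd u}{u^{2}\sqrt{u-1}}\Big(1-\frac{2}{su}\Big)
=\frac{\pi}{s|s|}\,.
\end{equation}

Finally, \Eq{inv} implies $(|Z_{1}|^{2}-1)(|Z_{2}|^{2}-1)=1-2s$.
For $s\neq1/2$ neither factor can vanish, so $|Z_{1}|>1$ at all times.
Since $|1/Z_{2}-1/Z_{1}|=1$, we conclude that $|Z_{2}|>1/2$ and $\varrho>1/2$.

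%==================================================
\section{Sound emission}
\label{app:sound}
Outside a compact group of vortices, the velocity potential is
\begin{equation}
\mathrm{Im}\Big[\sum_{j}q_{j}\ln Z-\frac{\sum_{j}q_{j}Z_{j}}{Z}-\frac{Q}{2Z^{2}}-\dots\Big].
\end{equation}
The first two coefficients are conserved and do not radiate.
The monopole source which would compete with $Q$ vanishes because $H$ is conserved \cite{Moehring}.
A component $Q_{\omega}e^{-\ii\omega t}$ matches an outgoing wave with radial profile $CH_{2}^{(1)}(kr)$, where $k=|\omega|\xi$.
From $|H_{2}^{(1)}(x)|\simeq4/(\pi x^{2})$ at small $x$ we get $|C|=\pi k^{2}|Q_{\omega}|/8$.
The wave carries the power $2m\rho|\omega||C|^{2}$, which in our units is $\pi\xi^{4}|\omega|^{5}|Q_{\omega}|^{2}/64$.
Summing over frequencies gives \Eq{rad}.
For a like-sign pair, $|Q_{\omega}|=r^{2}/2$ and $|\omega|=4/r^{2}$.
The power is then $4\pi\xi^{4}/r^{6}$, in accordance with the known growth $r\propto t^{1/6}$ \cite{Pismen}.

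To show that $\Sigma$ is finite, write \Eq{rhodot} as
\begin{equation}
\dot\varrho^{2}=1-\varrho^{-2}(2-s-2s^{2}/\varrho^{2})^{2}.
\end{equation}
Together with \Eq{phidot}, this yields
\begin{equation}
\ddot Q=8e^{\ii\Phi}\Big[\frac{2s}{\varrho^{3}}+\frac{2s^{2}-3s^{3}}{\varrho^{5}}
-\frac{2s^{4}}{\varrho^{7}}-\frac{\ii s^{2}\dot\varrho}{\varrho^{4}}\Big].
\end{equation}
On a scattering orbit, $\varrho\geq\max(|s|,1/2)$ and $|\dot\varrho|\leq1$, while $\dot\Phi$ and $\ddot\varrho$ are $O(1/\varrho)$.
Therefore $\ddot Q=O(\varrho^{-2})$ and $\dddot Q=O(\varrho^{-3})$, uniformly in $s$.
By the Cauchy--Schwarz inequality,
\begin{equation}
\mathcal{E}(s)\leq\frac{\pi}{64}\|\ddot Q\|_{2}\|\dddot Q\|_{2}
\leq\text{const.}\times\int\frac{\dd t}{\varrho^{4}}\,.
\end{equation}
The last integral is $O(|s|^{-3})$ at large $|s|$.
At finite $s$ it is locally bounded, except at $s=-4$ and $s=1/2$.
There two zeros of \Eq{rhodot} merge on the orbit, and the integral diverges logarithmically.
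Hence $\mathcal{E}$ is integrable.
It is positive for $s\neq0$, because $\ddot Q$ does not vanish identically.

%==================================================
\section{Energy exchange with the vortex gas}
\label{app:diffusion}

\subsection{Cutoff at the mean free path}
A flow $\vec u$ which is smooth on the scale $d$ stretches a dipole moving in the direction $\vec e$ at the rate
\begin{equation}
\dd\ln d/\dd t=-\vec e\cdot(\vec e\cdot\nabla)\vec u\,.
\end{equation}
The same equation governs the acceleration of cosmic rays by turbulent shear \cite{Ohira}.
The dipole is faster than the vortices by a factor $\sim\ell/d$, so each Fourier mode of $\vec u$ is a weak, static perturbation.

Let $\varphi$ be the angle between $\vec e$ and the wave vector $\vec k$.
By (A2), $\varphi$ relaxes under a collision operator $\mathcal{C}$.
Since both target charges are equally likely, $\mathcal{C}\sin j\varphi=\nu_{j}\sin j\varphi$ with $\nu_{j}=n\int\dd s\,(1-\cos j\chi)$.
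In particular, $\nu_{1}=n\sigma=v/\lambda$.
A transverse mode stretches the dipole at the rate $-\ii ku_{k}\cos\varphi\sin\varphi$.
With the velocity spectrum $\mathcal{S}(k)$ and $\mathcal{L}=\mathcal{C}+\ii vk\cos\varphi$, the Green--Kubo formula reads
\begin{equation}
D=\int\frac{\dd^{2}k}{(2\pi)^{2}}\,\mathcal{S}\,k^{2}
\langle\cos\varphi\sin\varphi\,\mathcal{L}^{-1}\cos\varphi\sin\varphi\rangle_{\varphi}.
\end{equation}
We use $\ii vk\cos\varphi\sin\varphi=(\mathcal{L}-\nu_{1})\sin\varphi$ on both sides of $\mathcal{L}^{-1}$, and $\langle\sin\varphi\,\mathcal{L}\sin\varphi\rangle_{\varphi}=\nu_{1}/2$.
The result is
\begin{align}
D&=\frac{\nu_{1}}{2v^{2}}\int\frac{\dd^{2}k}{(2\pi)^{2}}\,\mathcal{S}(k)\,F(k\lambda),\\
F&=1-2\nu_{1}\langle\sin\varphi\,\mathcal{L}^{-1}\sin\varphi\rangle_{\varphi}\,.
\end{align}
For $k\lambda\gg1$ one may replace $\mathcal{L}^{-1}$ by $\pi\delta(vk\cos\varphi)$, and $F\simeq1-2/(k\lambda)$.
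Since $\nu_{1}/2v^{2}=\sigma nd^{2}/2$, this reproduces \Eq{D0}.
For $k\lambda\ll1$, an expansion to second order in $k$ gives $F\simeq(\nu_{1}/4\nu_{2})(k\lambda)^{2}$.
Uncorrelated vortices have $\mathcal{S}=4\pi^{2}n/k^{2}$.
The logarithm is therefore cut off at $k\sim1/\lambda$, as stated in \Eq{D}.

\subsection{Recoil term}
A target and its neighbor at distance $r$ form a pair with energy $\eps'=\ln r$ for opposite charges and $\eps'=-\ln r$ for like charges.
The part of the kick \eqref{eq:kick} which is due to this neighbor conserves $\eps+\eps'$.
By microscopic reversibility, the flux then has the Landau form \cite{LP}, in which $\partial_{\eps}-\partial_{\eps'}$ acts on the product of the two distributions.
Its coefficient is fixed by \Eq{D} to be $(\pi/2)\sigma n^{2}d^{2}$ per unit $\ln r$, for either kind of pair.
Summing over pairs gives
\begin{equation}
\int_{d}^{\lambda}\frac{\dd r}{r}\Big\{[g(r)+h(r)]\,\partial_{\eps}g(d)
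-g(d)\,r\partial_{r}[g(r)-h(r)]\Big\}.
\end{equation}
As $g=h$ at the upper limit, this equals the square bracket in \Eq{FP}.

%==================================================
\section{Matching to the defect spacing}
\label{app:outer}
Let $\gamma=0$ and $x=\ln(\ell/d)$.
To leading order, $r_{*}$ lies at $x=\Lambda/2$, $d_{*}$ lies at $x=2\Lambda/3$, and $\ln(\lambda/\ell)=x$.
For $d\gg d_{*}$, both the flux and the radiative term in \Eq{FP} are suppressed by powers of $d_{*}/d$.
The square bracket must then vanish,
\begin{equation}
Wg'=(g-h)g,\qquad W=2x+\int_{0}^{x}(g+h)\,\dd x',
\end{equation}
where $g'=\dd g/\dd x$.
For $x<\Lambda/2$, radiation is negligible for like-sign pairs as well.
The uncorrelated state $g=h=1$ extends through this range, and $W=4x$.

For $x>\Lambda/2$ we have $h=0$, so that $Wg'=g^{2}$ and $W'=2+g$.
Dividing these equations and starting from $g=1$, $W=2\Lambda$, we find
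\begin{equation}
W=2\Lambda\,g\,e^{2-2/g},\qquad
x-\frac{\Lambda}{2}=2\Lambda\int_{1}^{g}\frac{\dd u}{u}\,e^{2-2/u}.
\end{equation}
At $x=2\Lambda/3$ the integral equals $1/12$.
Expanding it as $(g-1)+(g-1)^{2}/2+\dots$ gives $g_{0}\simeq1.08$ and $w=2g_{0}e^{2-2/g_{0}}\simeq2.51$, the values quoted in \Eq{numbers}.

\begin{thebibliography}{99}
\bibitem{Bray} A. J. Bray, Adv. Phys. \textbf{43}, 357 (1994).
\bibitem{Berges} J. Berges, A. Rothkopf, and J. Schmidt, Phys. Rev. Lett. \textbf{101}, 041603 (2008).
\bibitem{Orioli} A. Pi\~neiro Orioli, K. Boguslavski, and J. Berges, Phys. Rev. D \textbf{92}, 025041 (2015).
\bibitem{KG} M. Karl and T. Gasenzer, New J. Phys. \textbf{19}, 093014 (2017), arXiv:1611.01163.
\bibitem{Johnstone} S. P. Johnstone \emph{et al.}, Science \textbf{364}, 1267 (2019).
\bibitem{RCG} N. Rasch, L. Chomaz, and T. Gasenzer, arXiv:2506.01653.
\bibitem{RG} N. Rasch and T. Gasenzer, arXiv:2509.21285.
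\bibitem{Heinen} P. Heinen, A. N. Mikheev, and T. Gasenzer, arXiv:2212.01163.
\bibitem{NO} S. Nazarenko and M. Onorato, J. Low Temp. Phys. \textbf{146}, 31 (2007).
\bibitem{Cidrim} A. Cidrim \emph{et al.}, Phys. Rev. A \textbf{93}, 033651 (2016).
\bibitem{Groszek16} A. J. Groszek, T. P. Simula, D. M. Paganin, and K. Helmerson, Phys. Rev. A \textbf{93}, 043614 (2016).
\bibitem{Baggaley} A. W. Baggaley and C. F. Barenghi, Phys. Rev. A \textbf{97}, 033601 (2018).
\bibitem{Groszek20} A. J. Groszek, M. J. Davis, and T. P. Simula, SciPost Phys. \textbf{8}, 039 (2020).
\bibitem{KanaiGuo} T. Kanai and W. Guo, Phys. Rev. Lett. \textbf{127}, 095301 (2021).
\bibitem{KanaiZhang} T. Kanai and C. Zhang, arXiv:2407.14627.
\bibitem{AHNS} V. Ambegaokar, B. I. Halperin, D. R. Nelson, and E. D. Siggia, Phys. Rev. B \textbf{21}, 1806 (1980).
\bibitem{Chu} H.-C. Chu and G. A. Williams, Phys. Rev. Lett. \textbf{86}, 2585 (2001).
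\bibitem{Groebli} W. Gr\"obli, \emph{Specielle Probleme \"uber die Bewegung geradliniger paralleler Wirbelf\"aden} (Z\"urcher und Furrer, Z\"urich, 1877).
\bibitem{Aref} H. Aref, Phys. Fluids \textbf{22}, 393 (1979).
\bibitem{Lydon} K. Lydon, S. V. Nazarenko, and J. Laurie, J. Phys. A \textbf{55}, 385702 (2022).
\bibitem{Anurag} A. Anurag, R. H. Goodman, and E. K. O'Grady, arXiv:2403.10383.
\bibitem{Moehring} W. M\"ohring, J. Fluid Mech. \textbf{85}, 685 (1978).
\bibitem{Pismen} L. M. Pismen, \emph{Vortices in Nonlinear Fields} (Oxford University Press, 1999).
\bibitem{Barenghi} C. F. Barenghi, N. G. Parker, N. P. Proukakis, and C. S. Adams, J. Low Temp. Phys. \textbf{138}, 629 (2005).
\bibitem{Smirnov} L. A. Smirnov and A. I. Smirnov, Phys. Rev. A \textbf{92}, 013636 (2015).
\bibitem{Kwon} W. J. Kwon \emph{et al.}, Nature \textbf{600}, 64 (2021).
\bibitem{Fermi} E. Fermi, Phys. Rev. \textbf{75}, 1169 (1949).
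\bibitem{Pitaevskii} L. P. Pitaevskii, Sov. Phys. JETP \textbf{15}, 919 (1962).
\bibitem{Bates} D. R. Bates, A. E. Kingston, and R. W. P. McWhirter, Proc. R. Soc. A \textbf{267}, 297 (1962).
\bibitem{Onsager} L. Onsager, Nuovo Cimento Suppl. \textbf{6}, 279 (1949).
\bibitem{JR} C. A. Jones and P. H. Roberts, J. Phys. A \textbf{15}, 2599 (1982).
\bibitem{LP} E. M. Lifshitz and L. P. Pitaevskii, \emph{Physical Kinetics} (Pergamon, Oxford, 1981), \S41.
\bibitem{ET} S. F. Edwards and J. B. Taylor, Proc. R. Soc. A \textbf{336}, 257 (1974).
\bibitem{Simula} T. Simula, M. J. Davis, and K. Helmerson, Phys. Rev. Lett. \textbf{113}, 165302 (2014).
\bibitem{HV} J. P. Hansen and P. Viot, J. Stat. Phys. \textbf{38}, 823 (1985).
\bibitem{Ohira} Y. Ohira, Astrophys. J. Lett. \textbf{767}, L16 (2013).
\end{thebibliography}

\end{document}
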